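\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dTV}{d_{\rm TV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{The distance from product form of the stationary distribution of a multidimensional SRBM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary distribution of a semimartingale reflecting Brownian motion (SRBM) on an orthant is often approximated by a product of exponential distributions. We give error estimates that are explicit in the primitives and contain no constant depending on the dimension $d$. First, if the reflection matrix $R$ is symmetric and positive definite after a scaling of its columns, the relative entropy of the stationary distribution with respect to the product form is at most $\tr(R^{-1}\Sigma)-d-\log\det(R^{-1}\Sigma)$, for every covariance matrix $\Sigma$ and every stable drift. The bound is attained, and among $\mathcal M$-matrices it characterizes symmetry. Second, for every SRBM with a stationary distribution, we compute exactly the Fisher information relative to the product form. It is a weighted sum of the entrywise violations of skew symmetry when none of them is positive, and it is infinite otherwise. Both results give error bounds for decomposition approximations.
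\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper studies a semimartingale reflecting Brownian motion (SRBM) $Z$ on the orthant $S=\R^d_+$. Its primitives are a positive definite covariance matrix $\Sigma$, a drift vector $\mu$ and a reflection matrix $R$. The matrix $R$ is completely-$\mathcal S$, which means that each principal submatrix $A$ satisfies $Av>0$ for some $v>0$. The process has the form
\begin{equation}
Z(t)=Z(0)+X(t)+RY(t)\in S,\qquad t\ge0.
\end{equation}
Here $X$ is a $(\Sigma,\mu)$-Brownian motion, and $Y_i$ is a continuous nondecreasing process that starts at $0$ and grows only when $Z$ is on the face $F_i=\{z\in S:z_i=0\}$. See \cite{TW} for the full definition.

We suppose throughout that $Z$ has a stationary distribution $\pi$. Then $R$ is invertible and the vector
\begin{equation}\label{alpha}
\alpha=-2R^{-1}\mu
\end{equation}
is positive \cite{DH,DMW}. The \emph{product form approximation} of $\pi$ is the distribution $\rho$ with density
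\[
\rho(z)=\prod_{i=1}^d\alpha_ie^{-\alpha_iz_i},\qquad z\in S .
\]
Multiplying the columns of $R$ by positive numbers does not change $Z$, but it changes $\alpha$. Each scaling therefore gives its own approximation. We call the scaling \emph{standard} if $R_{ii}=\Sigma_{ii}$ for all $i$. In that case the symmetric matrix
\begin{equation}\label{defect}
E=\Sigma-\tfrac12(R+R^\T)
\end{equation}
has zero diagonal, and we call it the \emph{defect}. By the theorem of Harrison and Williams \cite{HWa,HWb}, $\pi$ is a product measure if and only if $E=0$, and then $\pi=\rho$. This is the skew symmetry condition.

Skew symmetry consists of $d(d-1)/2$ equalities, so it seldom holds in applications. The approximation is used all the same. Dai, Miyazawa and Wu \cite{DMW} pointed out that there is then no way to assess its accuracy. They studied the weaker property that $\pi$ is the product of two marginals, and showed that such marginals are stationary distributions of explicit lower dimensional SRBMs. Their Question~2 asks for which SRBMs these lower dimensional models remain good approximations when exact independence fails. We make two contributions to these problems.

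The first, Theorem~\ref{th1}, concerns reflection matrices that are symmetric and positive definite in a suitable scaling. This class includes generalized Jackson networks with reversible routing, and the weighted proportionally fair bandwidth sharing model of \cite{KKLW}, which is the example cited in \cite{DMW}. We prove that
\[
H(\pi\,|\,\rho)\le 2H\bigl(N(0,\Sigma)\,|\,N(0,R)\bigr),
\]
where $H$ is relative entropy. The covariance need not be close to a skew symmetric one. The drift does not appear on the right side, so the bound is uniform over all traffic intensities. For a reversible network, it says that a server with squared coefficient of variation $c^2$ adds at most $c^2-1-\log c^2$ to the distance from the Jackson approximation, whatever the size of the network.

The second, Theorem~\ref{th2}, makes no assumption on $R$. It is an exact formula for the Fisher information of $\pi$ relative to $\rho$, in the standard scaling. This information equals $\sum_{i\ne j}|E_{ij}|\alpha_i\alpha_j$ if $E\le0$ entrywise, and is infinite otherwise. Thus a nonlinear functional of the unknown stationary density can be read off from the primitives in every dimension.

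We illustrate the second result with the $d$-station tandem queue of \cite{DMW}. Let $\beta_0$ be the arrival rate and $\beta_i>\beta_0$ the service rates, and let $c_0,c_1,\dots,c_d>0$ be the corresponding coefficients of variation. Its SRBM has $\mu_i=\beta_{i-1}-\beta_i$ and
\begin{equation}\label{tandem}
\br{v,\Sigma v}=\beta_0\sum_{i=0}^dc_i^2(v_{i+1}-v_i)^2,\qquad v_0=v_{d+1}=0 .
\end{equation}
In the standard scaling, $R_{ii}=\Sigma_{ii}=-R_{i+1,i}$, and the other entries of $R$ vanish. Hence
\begin{equation}\label{tandem2}
\alpha_i=\frac{2(\beta_i-\beta_0)}{\beta_0(c_{i-1}^2+c_i^2)},\qquad
E_{i,i+1}=\frac{\beta_0}2(c_{i-1}^2-c_i^2),
\end{equation}
and $E_{ij}=0$ for $|i-j|>1$. Suppose that $c_0\le\dots\le c_{k-1}$ and that $\alpha_i\le M\alpha_k$ for all $i\le k$. Corollary~\ref{co3} shows that the queue at station $k$ is exponential and independent of all upstream queues, up to an error in total variation of at most $M(c_{k-1}^2-c_0^2)^{1/2}/c_k$. The number of upstream stations does not enter.

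Without skew symmetry, $\pi$ is explicit for $d=2$ \cite{DM,FR}, and otherwise it is usually computed numerically \cite{DH,BCSG,DZ}. The closest justification of product forms is the theorem of Guang, Chen, Dai and Glynn \cite{GCDG}. It gives a product form limit in fixed dimension when the loads of the stations become widely separated. Atar \cite{Atar} proves propagation of chaos in a high dimensional limit, and Lipshutz and Ramanan \cite{LR} study derivatives of stationary expectations with respect to the primitives. To our knowledge, no explicit dimension-free estimate of the entropy or Fisher distance from product form was available.

Several ideas come from elsewhere. Combining a monotone transport map with the inequality between a determinant and a trace is a method of McCann \cite{Mc2} and Cordero-Erausquin \cite{CE}. Related comparisons of an invariant measure with a reference measure, for diffusions without boundary, appear in \cite{LNP,FM}. The mean identity in Theorem~\ref{th1}(b) comes from a familiar quadratic test function; see, for example, \cite{MS}. Testing a stationary equation against the logarithm of its solution is done in \cite{BR}, and truncating such test functions goes back to Stampacchia \cite{St}. Entropy and Fisher information were used in \cite{DJO} to study convergence of skew symmetric SRBMs. Two points are new here. We choose the target of the transport so that all boundary terms have one sign, and we evaluate exactly what the edges of the orthant contribute to the Fisher information.

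Section~\ref{s2} states the results, Section~\ref{s3} proves the two theorems, and Section~\ref{s4} describes what remains open. The appendices contain a regularity lemma and the remaining proofs. Table~\ref{tab} lists our notation.

\begin{table}[h]
\centering
\begin{tabular}{ll}
$J$, $Q$ & $\{1,\dots,d\}$ and $R^{-1}$\\
$p$, $f$ & the density of $\pi$, and the ratio $p/\rho$\\
$m(g)$, $m^U$ & the integral $\int g\,dm$, and the marginal of $m$ on $U\subset J$\\
$A^{(U,U)}$ & the principal submatrix of $A$ indexed by $U$\\
$A:B$, $|v|_\Sigma^2$ & $\sum_{i,j}A_{ij}B_{ij}$ and $\br{v,\Sigma v}$\\
$H(m\,|\,m')$ & the relative entropy $m(\log(dm/dm'))$\\
$\dTV(m,m')$ & $\sup_B|m(B)-m'(B)|$\\
$\ell(x)$ & $x-1-\log x$
\end{tabular}
\caption{Basic notation}\label{tab}
\end{table}

\section{Main results}\label{s2}

For symmetric positive definite matrices $\Sigma$ and $A$, let $\gamma_1,\dots,\gamma_d$ be the eigenvalues of $A^{-1}\Sigma$. Put
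\begin{equation}\label{Ddef}
\cD(\Sigma,A)=\sum_{i=1}^d\ell(\gamma_i)=2H\bigl(N(0,\Sigma)\,|\,N(0,A)\bigr).
\end{equation}
In what follows, $Z$ also denotes a random vector with distribution $\pi$.

\begin{theorem}\label{th1}
Fix any scaling of the columns of $R$.

(a) The positive part of $\log p$ is $\pi$-integrable, and
\begin{equation}\label{ent}
\pi(\log p)\le\rho(\log\rho)+\log\frac{|\det R|}{\det\Sigma}.
\end{equation}

(b) If $R$ is symmetric and positive definite, then $\EE\br{\alpha,Z}=\tr(R^{-1}\Sigma)$ and
\begin{equation}\label{main1}
H(\pi\,|\,\rho)\le\cD(\Sigma,R).
\end{equation}
\end{theorem}

\begin{remark}
Equality holds in \eqref{main1} when $\Sigma=sR$ with $s>0$, because $\pi$ is then the product of exponentials with rates $\alpha_i/s$. In general one may replace $R$ by any positive multiple. The best multiple gives the bound $d\log(a/g)$, where $a$ and $g$ are the arithmetic and geometric means of the $\gamma_i$. Since independent exponentials maximize entropy for given means, part (a) gives the lower bound
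$\prod_i\alpha_i\EE Z_i\ge\det\Sigma/|\det R|$ for every SRBM.
\end{remark}

For a nonsymmetric $R$, the natural replacement for $\cD(\Sigma,R)$ uses the skew symmetric covariance $\frac12(R+R^\T)$. The next result shows that symmetry is exactly what is needed. Recall that an $\mathcal M$-matrix has nonpositive off-diagonal entries and positive principal minors.

\begin{proposition}\label{pr1}
Let $R$ be an $\mathcal M$-matrix such that $\Sigma_0=\frac12(R+R^\T)$ is positive definite. Then $H(\pi\,|\,\rho)\le\cD(\Sigma,\Sigma_0)$ holds for all positive definite $\Sigma$ and all $\mu$ with $R^{-1}\mu<0$ if and only if $R$ is symmetric.
\end{proposition}

For nonempty $U\subset J$, the lower dimensional SRBM of \cite{DMW} has primitives
\[
\tilde R=(Q^{(U,U)})^{-1},\qquad
\tilde\Sigma=\tilde R\,(Q\Sigma Q^\T)^{(U,U)}\tilde R^\T,\qquad
\tilde\mu=\tilde R\,(Q\mu)^U .
\]
Write $\tilde\pi^U$ for its stationary distribution. Part (c) below answers Question~2 of \cite{DMW} for symmetric $R$ and small $\cD$.

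\begin{corollary}\label{co1}
Let $R$ be symmetric and positive definite, and put $\cD=\cD(\Sigma,R)$.

(a) For every partition $U_1,\dots,U_n$ of $J$,
\[
H\Bigl(\pi\,\Big|\,\bigotimes_k\pi^{U_k}\Bigr)+\sum_kH(\pi^{U_k}\,|\,\rho^{U_k})\le\cD .
\]
In particular, $\sum_i\ell(\alpha_i\EE Z_i)\le\cD$.

(b) The average of $H(\pi^U\,|\,\rho^U)$ over all sets $U$ of size $m$ is at most $m\cD/d$.

(c) For every partition $(K,L)$ of $J$ into nonempty sets, $\tilde\pi^K$ and $\tilde\pi^L$ exist, and
$\dTV(\pi,\tilde\pi^K\otimes\tilde\pi^L)\le2\sqrt{\cD}$.
\end{corollary}

Consider next an open generalized Jackson network. It has routing matrix $P$, external arrival rates $a_i$, throughputs $\lambda=a+P^\T\lambda>0$ and service rates $\beta>\lambda$. The interarrival and service times at station $i$ have coefficients of variation $c_{0,i}$ and $c_i$. Write $P_i$ for the $i$th row of $P$, viewed as a column, and $e_i$ for the $i$th unit vector. The Brownian model \cite{HWa,CY} has reflection matrix $I-P^\T$, drift $(I-P^\T)(\lambda-\beta)$ and covariance
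\begin{multline}\label{gjn}
\Sigma=\sum_i\Bigl[a_ic_{0,i}^2e_ie_i^\T+\lambda_ic_i^2(e_i-P_i)(e_i-P_i)^\T\\
+\lambda_i\bigl(\diag(P_i)-P_iP_i^\T\bigr)\Bigr].
\end{multline}

\begin{corollary}\label{co2}
(a) Suppose that $\lambda_iP_{ij}=\lambda_jP_{ji}$ for all $i,j$, and that all coefficients of variation are positive. Let $\alpha_i=(\beta_i-\lambda_i)/\lambda_i$. Then
\[
H(\pi\,|\,\rho)\le\sum_{i:a_i>0}\ell(c_{0,i}^2)+\sum_i\ell(c_i^2).
\]

(b) Suppose that the stations form a simple $k$-regular graph, and that a customer moves to each neighbor with probability $q/k$, where $q<1$. Let $\lambda_i=1$, $c_{0,i}=1$ and $c_i=c\ge0$ for all $i$. Put $\alpha_i=2(\beta_i-1)/(1+c^2)$ and $\tau=q|c^2-1|/(c^2+1)$. Then
\[
\frac1dH(\pi\,|\,\rho)\le\frac{\tau^2}{2k(1-\tau)} .
\]
\end{corollary}

\begin{remark}
By part (b) and Corollary~\ref{co1}(b), a typical fixed number of stations in a network of large degree are nearly independent and exponential. This holds for every $c$, uniformly in the service rates.

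In the model of \cite{KKLW}, let $A$ be the link-route incidence matrix and $w_r$ the weight of route $r$. The dual variables form an SRBM with $R=2(ABA^\T)^{-1}$ and $\Sigma=\frac12RA\diag(w)BA^\T R$, where $B$ is a positive diagonal matrix. Since linear maps do not increase relative entropy, \eqref{main1} gives $H(\pi\,|\,\rho)\le\sum_r\ell(w_r)$ for every topology and load.
\end{remark}

We now return to an arbitrary completely-$\mathcal S$ matrix. The density $p$ is smooth and positive in the interior of $S$ (Lemma~\ref{reg}). So we may define
\[
I(\pi\,|\,\rho)=\pi\bigl(|\nabla\log f|_\Sigma^2\bigr),\qquad
\Lambda=\sum_{i\ne j}|E_{ij}|\alpha_i\alpha_j ,
\]
where the sum is over ordered pairs.

\begin{theorem}\label{th2}
In the standard scaling,
\[
I(\pi\,|\,\rho)=
\begin{cases}
\Lambda,&\text{if }E_{ij}\le0\text{ for all }i\ne j,\\
\infty,&\text{otherwise}.
\end{cases}
\]
\end{theorem}

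\begin{remark}
The theorem contains the sufficiency of skew symmetry as the case $\Lambda=0$. The information is linear in the defect, not quadratic, because it comes from all small scales near the edges $F_i\cap F_j$. For $\mathcal M$-matrices, Sarantsev \cite{Sa}, building on \cite{VW}, showed that $E\le0$ holds exactly when $Z$ avoids these edges.
\end{remark}

\begin{corollary}\label{co3}
In the standard scaling, assume that $E\le0$, and put $\varepsilon_k=\dTV(\pi,\pi^{J\setminus\{k\}}\otimes\rho^{\{k\}})$. Let $\sigma$ be the smallest eigenvalue of $\Sigma$. Then
\[
\alpha_k^2\varepsilon_k^2\le[\Sigma^{-1}]_{kk}\Lambda,\qquad
\sum_k\alpha_k^2\varepsilon_k^2\le\Lambda/\sigma ,
\]
and $\dTV(\pi,\rho^K\otimes\pi^L)\le\sum_{k\in K}\varepsilon_k$ for every partition $(K,L)$.

For the tandem queue, the condition $c_0\le\dots\le c_{k-1}$ alone implies
\[
\dTV\bigl(\pi^{\{1,\dots,k\}},\pi^{\{1,\dots,k-1\}}\otimes\rho^{\{k\}}\bigr)^2
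\le\frac1{c_k^2\alpha_k^2}\sum_{i=1}^{k-1}(c_i^2-c_{i-1}^2)\alpha_i\alpha_{i+1}.
\]
\end{corollary}

The proposition and the corollaries are proved in \ref{apB}.

\section{Proofs of main results}\label{s3}

Throughout, $\kappa:\R\to[0,1]$ is a smooth nonincreasing function that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$.

\subsection{The stationary distribution}

We use the following standard facts \cite{HWa,DH,DWi}. The distribution $\pi$ has a density $p$. There are finite measures $\nu_i$ on $F_i$, with $\nu_i(F_i\cap F_j)=0$ for $j\ne i$, that satisfy the basic adjoint relationship (BAR)
\begin{equation}\label{bar}
\pi(\cL g)+\sum_{i=1}^d\nu_i\bigl((R^\T\nabla g)_i\bigr)=0,\qquad
\cL g=\tfrac12\Sigma:\nabla^2g+\br{\mu,\nabla g},
\end{equation}
for all $g\in C_b^2(S)$.

\begin{lemma}\label{ext}
Relation \eqref{bar} holds for every $g\in C^2(S)$ whose first and second derivatives are bounded. Moreover, $\nu_i(F_i)=\alpha_i/2$.
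\end{lemma}

\begin{proof}
Apply \eqref{bar} to $g(z)\kappa(|z|/n-1)$. Since $g$ grows at most linearly, the first and second derivatives of these functions are bounded uniformly in $n$. They converge pointwise to those of $g$, so dominated convergence gives the first claim. Linear functions $g$ give the second.
\end{proof}

Let $S^\circ$ be the set of points of $S$ with at most one zero coordinate. The next lemma is an instance of boundary regularity for elliptic problems. It is proved in \ref{apA}.

\begin{lemma}\label{reg}
The density $p$ has a version that is smooth and positive on $S^\circ$. The measure $\nu_i$ has density $\Sigma_{ii}p/(2R_{ii})$ with respect to Lebesgue measure on $F_i$.
\end{lemma}

\subsection{Proof of Theorem \ref{th1}}

We use two theorems of McCann. Let $p$ and $q$ be probability densities on $\R^d$. By \cite{Mc1}, there is a convex function $\phi$ whose gradient pushes $p$ forward to $q$. By \cite[Theorem 4.4]{Mc2}, any such function satisfies
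\begin{equation}\label{MA}
p(z)=q(\nabla\phi(z))\det\nabla^2\phi(z)\qquad\text{for $p$-almost every }z.
\end{equation}
Here $\nabla^2\phi$ is the density of the absolutely continuous part of the distributional Hessian.

\medskip\noindent\emph{Part (a).}
Let $\rho_n$ be $\rho$ conditioned on $[0,n]^d$, and put $w_n=\rho([0,n]^d)$. We take the target density
\[
q(y)=|\det R|\,\rho_n(R^\T y).
\]
Its support is the compact convex set $C=\{y:R^\T y\in[0,n]^d\}$. Replace $\phi$ by $z\mapsto\sup_{y\in C}(\br{z,y}-\phi^*(y))$, where $\phi^*$ is the convex conjugate. This leaves $\nabla\phi$ unchanged $\pi$-almost everywhere. Now $\phi$ is Lipschitz on $\R^d$ and all its subgradients lie in $C$. The map $T=R^\T\nabla\phi$ pushes $\pi$ forward to $\rho_n$.

Let $\phi_\epsilon$ be a standard mollification of $\phi$. It is convex and has bounded first and second derivatives. Its gradient lies in $C$, so $R^\T\nabla\phi_\epsilon\ge0$. Hence every boundary term in \eqref{bar} is nonnegative. Lemma~\ref{ext} and the identity $-2\mu=R\alpha$ give
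\[
\pi(\Sigma:\nabla^2\phi_\epsilon)\le\pi\bigl(\br{\alpha,R^\T\nabla\phi_\epsilon}\bigr).
\]
As $\epsilon\to0$, both $\nabla\phi_\epsilon\to\nabla\phi$ and $\nabla^2\phi_\epsilon\to\nabla^2\phi$ almost everywhere, by the differentiation theorem for measures. The integrand on the left is nonnegative, and the one on the right is bounded. By Fatou's lemma,
\begin{equation}\label{key1}
\pi(\Sigma:\nabla^2\phi)\le\pi(\br{\alpha,T})<\infty .
\end{equation}

For a positive definite matrix $M$, apply $\log x\le x-1$ to the eigenvalues of $\Sigma M$. This gives $\log\det M\le\Sigma:M-d-\log\det\Sigma$. Taking logarithms in \eqref{MA}, we obtain, $\pi$-almost everywhere,
\[
\log p\le\sum_i(\log\alpha_i-1)+\log\frac{|\det R|}{w_n\det\Sigma}
+\bigl[\Sigma:\nabla^2\phi-\br{\alpha,T}\bigr].
\]
By \eqref{key1}, the bracket is integrable and has nonpositive mean. The sum equals $\rho(\log\rho)$. Integrating and letting $n\to\infty$ proves \eqref{ent}.

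\medskip\noindent\emph{Part (b).}
Put $u(z)=\br{z,Qz}$ and $\psi_n(t)=\int_0^t\kappa(s/n-1)\,ds$. Since $Q$ is positive definite, $g=\psi_n(u)$ is constant outside a compact set. Symmetry gives $R^\T Q=I$, so
\[
(R^\T\nabla g)_i=2\psi_n'(u)z_i ,
\]
which vanishes on $F_i$. Thus \eqref{bar} reads
\[
\pi\Bigl(\psi_n'(u)\bigl[\tr(Q\Sigma)-\br{\alpha,z}\bigr]+2\psi_n''(u)|Qz|_\Sigma^2\Bigr)=0 .
\]
The last term is bounded by a constant times $1\{u\ge n\}$, and $\psi_n'\uparrow1$. Monotone convergence gives $\pi(\br{\alpha,z})=\tr(Q\Sigma)$. Finally, by (a),
\begin{align*}
H(\pi\,|\,\rho)&=\pi(\log p)-\sum_i\log\alpha_i+\pi(\br{\alpha,z})\\
&\le\tr(Q\Sigma)-d-\log\det(Q\Sigma)=\cD(\Sigma,R).\tag*{\qed}
\end{align*}

\subsection{Proof of Theorem \ref{th2}}

We work in the standard scaling and write $I=I(\pi\,|\,\rho)$. The case $d=1$ is classical, so let $d\ge2$.

Let $\rho_i$ be $\rho$ with its $i$th factor replaced by the unit mass at $0$. Define $\rho_{ij}$ in the same way, with two factors replaced. For smooth $g$ with bounded derivatives and $i\ne j$, integration by parts gives
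\begin{equation}\label{ibp}
\rho(\partial_ig)=\alpha_i(\rho-\rho_i)(g),\qquad
\rho_j(\partial_ig)=\alpha_i(\rho_j-\rho_{ij})(g).
\end{equation}
By Lemmas \ref{ext} and \ref{reg},
\begin{equation}\label{mass}
\rho(f)=1,\qquad\rho_i(f)=2\nu_i(F_i)/\alpha_i=1 .
\end{equation}
These known masses will determine the value of $I$.

We first rewrite the BAR as an equation for $f$. Define
\begin{equation}\label{B1}
B(u,g)=\sum_{i\ne j}E_{ij}\alpha_j(\rho-\rho_j)(u\,\partial_ig)-\rho\bigl(\br{(R+E)\nabla u,\nabla g}\bigr).
\end{equation}
Let $u$ be smooth on $S^\circ$, and let $g$ belong to $C_c^\infty(S^\circ)$, the smooth functions whose support is a compact subset of $S^\circ$. Applying \eqref{ibp} to $u\,\partial_ig$ in the variable $z_j$ gives
\begin{equation}\label{B2}
B(u,g)=\rho\bigl(u\,E:\nabla^2g-\br{R\nabla u,\nabla g}\bigr).
\end{equation}

\begin{lemma}\label{weak}
We have $B(f,g)=0$ for $g\in C_c^\infty(S^\circ)$. If $I<\infty$, this also holds for $g\in C_c^\infty(S)$.
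\end{lemma}

\begin{proof}
Put $h_i=(R^\T\nabla g)_i$. By Lemma~\ref{reg},
\[
2\nu_i(h_i)=-\int_S\partial_i(ph_i)\,dz=-\rho\bigl(f\partial_ih_i+h_i\partial_if-\alpha_ifh_i\bigr).
\]
We have
\[
\sum_i\partial_ih_i=(\Sigma-E):\nabla^2g,\qquad
\sum_ih_i\partial_if=\br{R\nabla f,\nabla g},\qquad
\sum_i\alpha_ih_i=-2\br{\mu,\nabla g}.
\]
Substituting in \eqref{bar} and using \eqref{B2} proves the first claim.

If $I<\infty$, then $\nabla p$ is integrable on $S$. Almost every coordinate half-line lies in $S^\circ$. So the integrations by parts above, including \eqref{B2} for $u=f$, remain valid for $g\in C_c^\infty(S)$.
\end{proof}

We would like to take $g=\log f$. To do so, we truncate the logarithm and cut out the edges.

For $n\ge1$, let $k_n(t)=\kappa(\log\log(1/t)-n)$ on $(0,1/e)$, with $k_n(0)=0$ and $k_n=1$ on $[1/e,\infty)$. Put
\[
\xi_n(z)=\prod_{i<j}k_n(z_i+z_j)^2,\qquad
\omega_n(z)=\prod_i\kappa(z_i/n-1)^2,\qquad
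\chi_n=\xi_n\omega_n .
\]
Then $\chi_n\in C_c^\infty(S^\circ)$ and $\chi_n\to1$ on $S^\circ$. Also $|\nabla\sqrt{\omega_n}|=O(1/n)$. Since $k_n$ is nondecreasing and $\rho_{ij}(\xi_n)=0$, \eqref{ibp} gives
\begin{equation}\label{c1}
\partial_i\xi_n\ge0,\qquad\rho_j(\partial_i\xi_n)\le\alpha_i\quad(i\ne j).
\end{equation}
We also have
\begin{equation}\label{c2}
\rho\bigl(|\nabla\sqrt{\chi_n}|^2\bigr)\to0,\qquad\text{and}\qquad
\rho\bigl(f|\nabla\sqrt{\chi_n}|^2\bigr)\to0\quad\text{if }I<\infty .
\end{equation}
To see this, note that $k_n'(t)\le C/(t|\log t|)$, and that $k_n'$ vanishes for $t>\exp(-e^n)$. The planar Hardy inequality states that
\[
\int_{t<1/e}\frac{h^2}{t^2\log^2t}\,dx\le C\int_{t<1}(h^2+|\nabla h|^2)\,dx,\qquad t=x_1+x_2,\quad x\in\R^2_+ .
\]
Apply it in the variables $(z_i,z_j)$ to $h=1$ and to $h=\sqrt f$, and integrate over the other variables. Dominated convergence then gives \eqref{c2}.

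Now let $b\ge0$ be a smooth function with compact support in $[0,\infty)$. Put
\[
G(t)=\int_t^\infty b(s)\,ds,\qquad
\Psi(t)=\int_0^tsb(s)\,ds,\qquad
\Theta(t)=\int_0^tG(s)\,ds=\Psi(t)+tG(t).
\]
Then $0\le\Psi\le\Theta\le\Psi(\infty)$ and $\Theta(t)\le G(0)t$. If $b$ is nonincreasing and supported in $[0,T]$, then $G\le Tb$, and so
\begin{equation}\label{Gb}
G^2\le T^2b(0)\,b .
\end{equation}
Let $\theta=\eta^2$, where either $\eta\equiv1$ or $\eta\in C_c^\infty(S)$. The contribution of the edges is recorded by
\[
\cE_n(u)=\sum_{i\ne j}E_{ij}\alpha_j\,\rho_j\bigl(u\,\theta\,\omega_n\,\partial_i\xi_n\bigr).
\]

\begin{lemma}\label{level}
(a) We have $\rho(b(f)|\nabla f|_\Sigma^2)<\infty$, and
\begin{multline}\label{id}
\rho\bigl(\theta\,b(f)|\nabla f|_\Sigma^2\bigr)
=\sum_{i\ne j}E_{ij}\alpha_i\alpha_j(\rho-\rho_i-\rho_j)\bigl(\theta\Psi(f)\bigr)\\
-B(\Theta(f),\theta)+\lim_{n\to\infty}\cE_n(\Theta(f)).
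\end{multline}

(b) If $I<\infty$, then $\cE_n(f)\to0$.
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty(S^\circ)$, take $g=-\chi G(f)$. Direct differentiation gives
\begin{align*}
f\nabla^2g&=\nabla^2\bigl(\chi\Psi(f)\bigr)-\chi b(f)\nabla f\,\nabla f^\T-\Theta(f)\nabla^2\chi,\\
\br{R\nabla f,\nabla g}&=\chi b(f)\br{R\nabla f,\nabla f}-\br{R\nabla\Theta(f),\nabla\chi}.
\end{align*}
Note that $\br{Ev,v}+\br{Rv,v}=|v|_\Sigma^2$ and that $\rho_{ij}(\chi\Psi(f))=0$. So Lemma~\ref{weak}, \eqref{B2} and \eqref{ibp} give
\begin{equation}\label{pre}
\rho\bigl(\chi b(f)|\nabla f|_\Sigma^2\bigr)
=\sum_{i\ne j}E_{ij}\alpha_i\alpha_j(\rho-\rho_i-\rho_j)\bigl(\chi\Psi(f)\bigr)-B(\Theta(f),\chi).
\end{equation}

First take $b$ nonincreasing and $\chi=\chi_n$, and call the left side $X_n$. Use the form \eqref{B1} of $B$. The functions $\Psi$ and $\Theta$ are bounded. Hence, by \eqref{c1} and \eqref{c2}, all terms on the right side that do not contain $\nabla f$ are bounded in $n$. By \eqref{Gb} and the Cauchy--Schwarz inequality, the remaining term is at most
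\[
C\sqrt{X_n}\;\rho\bigl(|\nabla\sqrt{\chi_n}|^2\bigr)^{1/2}.
\]
Thus $X_n$ is bounded, and Fatou's lemma shows that
\begin{equation}\label{fin}
\rho\bigl(1\{f\le T\}|\nabla f|^2\bigr)<\infty\qquad\text{for every }T.
\end{equation}

Now let $b$ be general. For $u=\Theta(f)$, we claim that
\begin{equation}\label{split}
B(u,\theta\chi_n)=B(u,\theta)-\cE_n(u)+o(1).
\end{equation}
The function $u$ is bounded, and $\nabla u\in L^2(\rho)$ by \eqref{fin}. In \eqref{B1}, write $\nabla(\theta\chi_n)=\chi_n\nabla\theta+\theta\nabla\chi_n$. The terms with $\chi_n\nabla\theta$ converge to $B(u,\theta)$. The integrals against $\rho$ that contain $\nabla\chi_n$ tend to $0$ by \eqref{c2}. In the integrals against $\rho_j$, the part $\xi_n\partial_i\omega_n$ of $\partial_i\chi_n$ contributes $O(1/n)$, and the other part gives $-\cE_n(u)$. This proves \eqref{split}. Taking $\chi=\theta\chi_n$ in \eqref{pre} and letting $n\to\infty$ proves (a), including the existence of the limit.

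If $I<\infty$, the same argument gives \eqref{split} for $u=f$. Here we use \eqref{mass}, the second half of \eqref{c2}, and
\[
\rho(|\nabla f||\nabla\chi_n|)\le C\sqrt I\;\rho(f|\nabla\chi_n|^2)^{1/2}.
\]
By Lemma~\ref{weak}, $B(f,\theta\chi_n)=B(f,\theta)=0$. This proves (b).
\end{proof}

\noindent\emph{The case $E\le0$.}
Take $\theta\equiv1$. Then $B(\Theta(f),\theta)=0$, and $\cE_n(\Theta(f))\le0$ by \eqref{c1}. So \eqref{id} gives
\begin{equation}\label{ineq}
\rho\bigl(b(f)|\nabla f|_\Sigma^2\bigr)\le\sum_{i\ne j}|E_{ij}|\alpha_i\alpha_j(\rho_i+\rho_j-\rho)(\Psi(f)).
\end{equation}
Let $b(t)$ increase to $1/t$ on $(0,\infty)$, so that $\Psi(t)$ increases to $t$. The left side tends to $I$. By \eqref{mass}, the right side tends to $\Lambda$. Hence $I\le\Lambda<\infty$.

Lemma~\ref{level}(b) now applies. All terms of $\cE_n$ have the same sign, so
\[
|\cE_n(\Theta(f))|\le G(0)\,|\cE_n(f)|\to0 .
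\]
Therefore \eqref{ineq} is an equality for every $b$, and the same passage to the limit gives $I=\Lambda$.

\medskip\noindent\emph{The case of a positive entry.}
Suppose that $E_{12}>0$ and $I<\infty$. We derive a contradiction. Choose $\eta\in C_c^\infty(S)$ with support in $\{z:z_k>0\text{ for all }k\ge3\}$ and with $\rho_{12}(\theta)>0$. For large $n$, only the pairs $(1,2)$ and $(2,1)$ contribute to $\cE_n$, and both terms are nonnegative. As before, Lemma~\ref{level}(b) implies that the limit in \eqref{id} is zero for every $b$.

Fix a nonincreasing $b$, supported in $[0,T]$, with $\Psi(\infty)=1$. Apply \eqref{id} to $\epsilon^{-2}b(t/\epsilon)$, and call the left side $X_\epsilon$. The functions $\Psi(f)$ and $\Theta(f)$ become $\Psi(f/\epsilon)$ and $\Theta(f/\epsilon)$. Since $f>0$ on $S^\circ$, both converge boundedly to $1$ there as $\epsilon\to0$. By \eqref{Gb}, the gradient term in $B(\Theta(f/\epsilon),\theta)$ is at most
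\[
C\sqrt{X_\epsilon}\;\rho(f\le T\epsilon)^{1/2}=o(1)\sqrt{X_\epsilon}
\]
in absolute value. By \eqref{ibp}, its other terms converge to
\[
\sum_{i\ne j}E_{ij}\alpha_j(\rho-\rho_j)(\partial_i\theta)
=\sum_{i\ne j}E_{ij}\alpha_i\alpha_j(\rho-\rho_i-\rho_j+\rho_{ij})(\theta).
\]
Only the pair $\{1,2\}$ has $\rho_{ij}(\theta)\ne0$. Hence \eqref{id} becomes
\[
X_\epsilon=-2E_{12}\alpha_1\alpha_2\,\rho_{12}(\theta)+o(1)\bigl(1+\sqrt{X_\epsilon}\bigr).
\]
This is impossible, because $X_\epsilon\ge0$. \qed

\section{Concluding remarks}\label{s4}

Theorem~\ref{th1}(b) covers all covariances for symmetric $R$, and Theorem~\ref{th2} gives a finite error for all $R$ when $E\le0$. We have no comparable error bound when $R$ cannot be made symmetric and some entry of $E$ is positive. A tandem queue with decreasing variability is an example. Proposition~\ref{pr1} shows that an extension of \eqref{main1} must pay for the asymmetry.

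\begin{question}
Suppose that $\Sigma_0=\frac12(R+R^\T)$ is positive definite. Is $H(\pi\,|\,\rho)\le C\,\cD(\Sigma,\Sigma_0)$, with $C$ depending only on the operator norm of $\Sigma_0^{-1/2}(R-R^\T)\Sigma_0^{-1/2}$?
\end{question}

For symmetric positive definite $R$, compare the numbers $\alpha_i\EE Z_i$ with the eigenvalues of $R^{-1}\Sigma$. By Theorem~\ref{th1}, they have the same sum, and their product is at least as large. This controls the error at a typical station. The following would control it at every station.

\begin{question}
Is the vector $(\alpha_i\EE Z_i)_{i\in J}$ majorized by the eigenvalues of $R^{-1}\Sigma$?
\end{question}

\appendix

\section{Proof of Lemma \ref{reg}}\label{apA}

In the interior of $S$, \eqref{bar} says that $\cL^*p=0$, where $\cL^*=\frac12\Sigma:\nabla^2-\br{\mu,\nabla}$. So $p$ is smooth there by Weyl's lemma, and positive by the strong maximum principle.

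Fix a point of $S^\circ$ on a face, say $F_d$, and write $z=(y,x)$ with $x=z_d$. We work in a small box around this point that meets no other face. Let $p^\epsilon$ and $n^\epsilon$ be the mollifications of $p$ and $\nu_d$ in the variable $y$ only. The coefficients in \eqref{bar} are constant. Hence, for test functions $g$ supported in the box,
\begin{equation}\label{mol}
\int p^\epsilon\,\cL g\,dz+\int n^\epsilon\,(R^\T\nabla g)_d\,dy=0 .
\end{equation}

Every $y$-derivative of $p^\epsilon$ is integrable in $x$, locally uniformly in $y$. For $x>0$, the equation $\cL^*p^\epsilon=0$ has the form
\[
\partial_x^2p^\epsilon=\partial_xA_1p^\epsilon+A_2p^\epsilon,
\]
where $A_1$ and $A_2$ differentiate only in $y$. Integrating once in $x$ shows that $\partial_xp^\epsilon$ and its $y$-derivatives are integrable in $x$. Repeating this step shows that $p^\epsilon$ is smooth up to $x=0$.

Apply Green's formula in \eqref{mol}, and compare the coefficients of $\partial_xg$ and of $g$ on the face. This gives $R_{dd}n^\epsilon=\frac12\Sigma_{dd}\,p^\epsilon(\cdot,0)$ and
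\begin{equation}\label{bc}
\Sigma_{dd}\,\partial_xp^\epsilon+\sum_{k<d}\Bigl(2\Sigma_{kd}-\frac{\Sigma_{dd}R_{kd}}{R_{dd}}\Bigr)\partial_kp^\epsilon-2\mu_dp^\epsilon=0\qquad\text{on }x=0 .
\end{equation}
This is an oblique derivative condition with constant coefficients that do not depend on $\epsilon$. Apply the local Schauder estimates \cite[Section 6.7]{GT} to $p^\epsilon$ and its tangential derivatives, and recover the normal derivatives from the equation. With the usual interpolation, every derivative of $p^\epsilon$ on a smaller box is bounded by a multiple of $\|p^\epsilon\|_{L^1}\le1$.

Letting $\epsilon\to0$ proves smoothness, the formula for $\nu_d$, and \eqref{bc} for $p$. Suppose that $p$ vanished at a point of the face. Its tangential derivatives would vanish there too, and \eqref{bc} would give $\partial_xp=0$. This contradicts Hopf's lemma. \qed

\section{Proofs of the corollaries and of Proposition \ref{pr1}}\label{apB}

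\begin{proof}[Proof of Corollary \ref{co1}]
Since $\rho$ is a product measure, the left side of (a) equals $H(\pi\,|\,\rho)$. Among distributions with a given mean, the exponential one is closest to $\rho^{\{i\}}$ in relative entropy. So $H(\pi^{\{i\}}\,|\,\rho^{\{i\}})\ge\ell(\alpha_i\EE Z_i)$. This proves (a).

For (b), let $H_k$ be the expected relative entropy, with respect to $\rho^{\{k\}}$, of the law of $Z_k$ given $Z_1,\dots,Z_{k-1}$. The chain rule gives $\sum_kH_k=H(\pi\,|\,\rho)$. Together with convexity, it also gives $H(\pi^U\,|\,\rho^U)\le\sum_{k\in U}H_k$. Now average over $U$.

For (c), note that $\tilde R$ is symmetric and positive definite, and that $-2\tilde R^{-1}\tilde\mu=\alpha^U$. Along any fluid path $z(t)$ of this SRBM,
\[
\frac d{dt}\br{z,\tilde R^{-1}z}=-\br{\alpha^U,z}.
\]
So all fluid paths are attracted to the origin, and $\tilde\pi^U$ exists by \cite{DuW}. The linear map $x\mapsto\tilde R(Qx)^U$ sends $N(0,\Sigma)$ to $N(0,\tilde\Sigma)$ and $N(0,R)$ to $N(0,\tilde R)$. By \eqref{Ddef}, $\cD(\tilde\Sigma,\tilde R)\le\cD$. Theorem~\ref{th1} then gives $H(\tilde\pi^K\otimes\tilde\pi^L\,|\,\rho)\le2\cD$. By Pinsker's inequality, the distance in (c) is at most $\sqrt{\cD/2}+\sqrt{\cD}$.
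\end{proof}

\begin{proof}[Proof of Corollary \ref{co2}]
For (a), use the scaling $R=2(I-P^\T)\diag(\lambda)$. It is symmetric, and it gives the stated $\alpha$. It equals the matrix \eqref{gjn} with all coefficients of variation set to $1$, so it is positive definite. Thus $N(0,\Sigma)$ and $N(0,R)$ are images under one linear map of two Gaussian vectors with independent coordinates. The variances of these coordinates are $c_{0,i}^2$, $c_i^2$ or $1$ in the first vector, and all equal to $1$ in the second. The bound follows from \eqref{Ddef} and \eqref{main1}.

For (b), we have $\Sigma=2(I-P)+(c^2-1)(I-P)^2$. Take $R=(1+c^2)(I-P)$. Then
\[
R^{-1}\Sigma=I-\frac{c^2-1}{c^2+1}P .
\]
Its eigenvalues are $1-x_i$, where $|x_i|\le\tau$ and $\sum_ix_i^2=\tau^2d/k$. Finally, $\ell(1-x)\le x^2/(2(1-|x|))$ for $|x|<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co3}]
Let $m$ be the exponential distribution with rate $a$, and let $h$ be smooth and $m$-integrable. Bounding $|h(x)-h(y)|$ by the integral of $|h'|$ between $x$ and $y$ gives
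\[
m(|h-m(h)|)\le\frac2a\,m(|h'|).
\]
Apply this to $f$ in the variable $z_k$. With $s=\nabla\log f$, we obtain $\alpha_k\varepsilon_k\le\pi(|s_k|)$. The first two bounds now follow from Theorem~\ref{th2}, because $s_k^2\le[\Sigma^{-1}]_{kk}|s|_\Sigma^2$ and $\sigma|s|^2\le|s|_\Sigma^2$.

Replacing coordinate $k$ by an independent exponential variable is a contraction in total variation, and it moves $\pi$ by $\varepsilon_k$. Doing this for each $k\in K$ in turn proves the third bound.

The first $k$ stations of a tandem queue form a tandem queue themselves, so we may take $d=k$. By \eqref{tandem2}, $E\le0$ and $\Lambda=\beta_0\sum_{i<k}(c_i^2-c_{i-1}^2)\alpha_i\alpha_{i+1}$. By \eqref{tandem}, $\beta_0c_k^2s_k^2\le|s|_\Sigma^2$. This gives the last bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
Sufficiency is Theorem~\ref{th1}(b). For necessity, let $u_k$ be the vector whose $k$th entry is $1$, whose later entries are $0$, and which is orthogonal to the first $k-1$ columns of $R$.

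We use the $\mathcal M$-matrix case of the main theorem of \cite{GCDG}. Fix $\Sigma$, and take the drift $\mu=-R(r,r^2,\dots,r^d)^\T$. As $r\downarrow0$, the vector $(\alpha_kZ_k)_k$ converges in distribution to independent exponential variables with means
\[
m_k=\frac{\br{u_k,\Sigma u_k}}{\br{u_k,Re_k}}=\frac{\br{u_k,\Sigma u_k}}{\br{u_k,\Sigma_0u_k}} .
\]
Relative entropy is invariant under scaling of the coordinates, and it is lower semicontinuous. So the assumed bound implies $\sum_k\ell(m_k)\le\cD(\Sigma,\Sigma_0)$ for every $\Sigma$.

Fix $l$ and take
\[
\Sigma=\Sigma_0+\frac{\Sigma_0u_lu_l^\T\Sigma_0}{\br{u_l,\Sigma_0u_l}} .
\]
Then $\cD(\Sigma,\Sigma_0)=\ell(2)$ and $m_l=2$. Hence $m_k=1$ for $k\ne l$, which means that $\br{u_k,\Sigma_0u_l}=0$.

Let $V$ be the invertible matrix with columns $u_1,\dots,u_d$. By construction, $\br{u_k,Ru_l}=0$ for $l<k$, so $V^\T RV$ is triangular. We have just shown that its symmetric part is diagonal. Therefore it is diagonal, and $R$ is symmetric.
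\end{proof}

\end{document}
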